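# A sharp gap above the binomial bound for multigraded Tor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brun and Römer proved that $\operatorname{Tor}_p(M,N)\ne0$ implies $\dim\operatorname{Tor}_i(M,N)\ge\binom pi$ for bounded below $\mathbb Z^n$-graded modules. We show that either equality holds for every $i$, or the total dimension is at least $2^p+2^{2c-p-1}$, where $c=\min\{p,\,n-\dim M-\dim N\}$. This determines the second smallest possible total Betti number for every projective dimension and positive codimension. We also improve the individual bounds. The case $p=c$ proves the Charalambous–Evans–Miller conjecture for all finitely generated multigraded modules, and we list the Betti sequences that attain their bound.

## 1. Introduction

Let $S=K[x_1,\dots,x_n]$, where $K$ is any field. *Multigraded* means $\mathbb Z^n$-graded. A multigraded module $M$ is *bounded below* if $M_a=0$ for $a_1+\dots+a_n\ll0$. Put $\dim M=\dim S/\operatorname{Ann}M$, $\beta_i(M)=\dim_K\operatorname{Tor}_i^S(M,K)$ and $\beta(M)=\sum_i\beta_i(M)$. We set $\binom ai=0$ unless $0\le i\le a$.

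### Known results

**Theorem (Brun–Römer [BR, Theorem 1.1]).** *If $M,N$ are bounded below multigraded $S$-modules and $\operatorname{Tor}^S_p(M,N)\neq0$, then $\dim_K\operatorname{Tor}^S_i(M,N)\ge\binom pi$ for all $i$.*

This extended work of Evans–Griffith [EG], Santoni [Sa] and Charalambous [C]. To my knowledge it is still the best bound in this generality; see the survey [BG]. Dai and Yu [DY] recently studied cases of equality for Stanley–Reisner rings.

More is known in terms of the codimension $c$ of a nonzero finitely generated graded module $M$. Walker [W] and VandeBogert–Walker [VW] proved $\beta(M)\ge2^c$. A conjecture going back to Charalambous, Evans and Miller [CEM] asserts that
$$\beta(M)\ge 2^c+2^{c-1}\quad\text{unless $M$ is a complete intersection,}\tag{CEM}$$
that is, unless $M$ is a shift of $S$ modulo a regular sequence. It is open for $c\ge5$; see [BHW] for its status and some Gorenstein cases. It is known for $c\le4$ [CEM], for modules of low regularity [BW], and in two multigraded cases.

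* **Multigraded modules of finite length** [C, CE]. Here either $\beta_i\ge\binom ci+\binom{c-1}{i}$ for all $i$, or $\beta_i\ge\binom ci+\binom{c-1}{i-1}$ for all $i$. These individual bounds fail in positive dimension.
* **Quotients by monomial ideals** (Boocher–Seiner [BS, Theorem 1.1]). They also prove that equality forces $\sum\beta_it^i$ to be $(1+3t+2t^2)(1+t)^{c-2}$ or $(1+5t+5t^2+t^3)(1+t)^{c-3}$. Individual bounds for this class are in [BS, §5].

### New results

Our main theorem has the same hypotheses as the Brun–Römer theorem.

**Theorem A.** *Let $M,N$ be bounded below multigraded $S$-modules with $\operatorname{Tor}_p^S(M,N)\ne0$. Put*
$$b_i=\dim_K\operatorname{Tor}_i^S(M,N),\qquad c=\min\{p,\ n-\dim M-\dim N\}.$$
*Then either $b_i=\binom pi$ for all $i\ge 0$, or*
$$b_i\ge\binom pi+\binom{2c-p-2}{i-1}\ \text{ for all }i,\qquad\text{and}\qquad \sum_i b_i\ge 2^p+2^{2c-p-1}.$$

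*The bound on the sum is optimal. For all $1\le c\le p$, the least total Betti number other than $2^p$ of a finitely generated multigraded module of codimension $c$ and projective dimension $p$, in any number of variables, is exactly $2^p+\max\{2,\,2^{2c-p-1}\}$.*

Take $N=K$ and $p=\operatorname{codim}M$. The first alternative then says that $M$ is a complete intersection. So (CEM) holds for multigraded modules with any dimension and any number of generators.

**Corollary B.** *Let $M\neq0$ be a finitely generated multigraded module of codimension $c$ that is not a complete intersection. Then $\beta(M)\ge2^c+2^{c-1}$, and $\beta_i(M)\ge\binom ci+\binom{c-2}{i-1}$ for all $i$.*

Boocher and Grifo [BG, Question F] ask which Betti sequences have sum $2^c+2^{c-1}$. We answer this for multigraded modules.

**Theorem C.** *If $\beta(M)=2^c+2^{c-1}$ in Corollary B, then $\sum\beta_i(M)t^i$ is one of*
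$$\begin{aligned}
\Pi_1(c)&=(1+3t+2t^2)(1+t)^{c-2},&\Pi_2(c)&=(2+3t+t^2)(1+t)^{c-2}&&(c\ge2),\\
\Pi_3(c)&=(1+5t+5t^2+t^3)(1+t)^{c-3},&\Pi_4(c)&=(2+4t+4t^2+2t^3)(1+t)^{c-3}&&(c\ge3).
\end{aligned}$$
*All four occur if $|K|>2$.*

We also give a simpler improvement that does not involve dimensions. The case $s=1$ is the Brun–Römer theorem.

**Proposition D.** *In the setting of Theorem A, suppose that $\operatorname{Tor}_p^S(M,N)$ is nonzero in $s$ distinct multidegrees. Then $b_i\ge\sum_{j=0}^{s-1}\binom{p-j}{i-j}$ for all $i$. This is sharp for $1\le s\le p$.*

Splitting along one variable goes back to [EG, Sa, C]. Simplifying a counterexample by setting a variable equal to $1$ is the strategy of [BS]. We apply both operations to complexes with exactness conditions on the complex and on its dual. This larger class allows the induction to close.

## 2. Squarefree complexes

Let $X$ be a finite set of variables. For $\sigma\subseteq X$, let $\mathbf x^\sigma$ be the product of the variables in $\sigma$.

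A *squarefree complex* is a bounded minimal complex $(F,d)$ of finitely generated multigraded free $K[X]$-modules, with a homogeneous basis whose multidegrees lie in $\{0,1\}^X$. We view such a multidegree as a subset of $X$ and call it the *label*. In Sections 2, 3 and 5, *element* means basis element and *degree* means homological degree. By minimality, the differential of an element involves only elements with strictly smaller labels.

Put $P_F(t)=\sum_i(\operatorname{rank}F_i)t^i$. Negative degrees are allowed. Inequalities between Laurent polynomials are coefficientwise.

Write $F^*=\operatorname{Hom}(F,K[X])$. We call $F$ *$(h,k)$-exact* if
$$H_i(F)=0\ \text{ for }i>h,\qquad H^i(F^*)=0\ \text{ for }i<k.$$
We allow $k=-\infty$, and we abbreviate $(0,c)$-exact to *$c$-exact*. If $F$ is $c$-exact, so is its *dual* $F^\dagger$, given by $F^\dagger_i=(F_{c-i})^*$ with complemented labels. If moreover $c\ge1$, then $F$ is exact over the fraction field.

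**Halves and slices.** Fix $x\in X$. The elements whose labels avoid $x$ span a subcomplex, the *lower half* $A_xF$. The other elements span the quotient, the *upper half* $C_xF$. Neither differential involves $x$, so we regard both halves as squarefree complexes on $X\setminus x$.

For disjoint $U,W\subseteq X$, iterating gives the *slice* $F[U\,|\,W]$. It is spanned by the elements whose labels contain $U$ and avoid $W$.

**Localization.** Setting $x=1$ gives a complex $F|_{x=1}$ over $K[X\setminus x]$. It is the direct sum of a contractible complex and a squarefree complex $L_xF$, the *localization* at $x$.

The coefficients of the monomial $x$ in $d$ define a linear map
$$\delta_x:C_xF\otimes K\longrightarrow A_xF\otimes K .$$
It lowers degree by one and sends label $\sigma\cup x$ to label $\sigma$. It is the whole differential of $F|_{x=1}\otimes K$. Hence
$$L_xF\otimes K\cong\ker\delta_x\oplus\operatorname{coker}\delta_x,\qquad P_F=P_{L_xF}+(1+t)\kappa_x,\tag{1}$$
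where $\kappa_x=\sum_i\dim_K(\operatorname{im}\delta_x)_i\,t^i$. In particular, if $L_xF=0$, then $\delta_x$ is bijective and $P_{C_xF}=tP_{A_xF}$.

Taking a half and setting a variable to $1$ are additive functors. So, up to isomorphism, localizations commute with each other and with halves in other variables.

**Lemma 1.**

(a) *If $F$ is $(h,k)$-exact, then $L_xF$ is $(h,k)$-exact and $F[U|W]$ is $(h+|U|,\,k-|W|)$-exact.*

(b) *Suppose $F$ is $c$-exact and all elements of $F[U|W]$ have the same label. Then each of them has degree $i$ with $c-|W|\le i\le|U|$. In particular, $c\le|U|+|W|$ if the slice is nonzero.*

*Proof.* As complexes of $K[X\setminus x]$-modules, $A_xF$ and $F|_{x=1}$ are the strands of $F$ of $x$-degree $0$ and $1$. So they have no homology above degree $h$. The sequence $0\to A_xF\to F|_{x=1}\to C_xF\to0$ shows that $C_xF$ has none above $h+1$. Apply the same argument to $F^*$ with complemented labels, whose lower half is $(C_xF)^*$ and whose upper half is $(A_xF)^*$. Iterating proves (a).

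In (b) the slice has zero differential, so the claim follows from (a). ∎

We need the binomial bound together with a bound on the ranks of the differentials.

**Lemma 2.** *Suppose $H_i(F)=0$ for $i>h$, and $F_p\ne0$ with $p\ge h$. Then*
$$P_F\ge t^h(1+t)^{p-h},\qquad \operatorname{rank}d_{h+i}\ge\binom{p-h-1}{i-1}\ \text{ for all } i.$$
*In particular, a nonzero $c$-exact complex with $c\ge0$ has $P_F\ge(1+t)^c$.*

*Proof.* Shift so that $h=0$, and induct on $|X|$. The case $p=0$ is trivial. If $p\geq1$ then $d_p\ne0$, so we can choose $x\in X$. If $L_xF$ or $A_xF$ is nonzero in degree $p$, apply induction to it. The ranks of its terms and differentials are at most those of $F$.

Otherwise $(C_xF)_p\ne0$ and $\delta_x$ is injective in degree $p$. Thus $(A_xF)_{p-1}\neq0$. Induction gives
$$P_F=P_{A_xF}+P_{C_xF}\ge(1+t)^{p-1}+t(1+t)^{p-1}.$$
The matrix of $d_i$ is block triangular, so for $p\ge2$ its rank is at least $\binom{p-2}{i-1}+\binom{p-2}{i-2}=\binom{p-1}{i-1}$. For $p=1$ we only need $d_1\ne0$.

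For the last assertion, let $p$ be the top degree of $F$. Minimality gives $H^p(F^*)\ne0$, so $p\ge c$. ∎

Call $F$ *Taylor of length $p$* if $H_i(F)=0$ for $i>0$ and $P_F=(1+t)^p$. We apply this term to an upper half after lowering its degrees by one.

**Lemma 3.** *Let $F$ be Taylor of length $p$. Then $F$ is the Taylor resolution of a shift of $K[X]/I$, where $I=(\mathbf x^{\sigma_1},\dots,\mathbf x^{\sigma_p})$. Its elements are indexed by the sets $T\subseteq\{1,\dots,p\}$. The element indexed by $T$ has degree $|T|$ and label $\alpha\cup\bigcup_{j\in T}\sigma_j$, where $\alpha$ is disjoint from all $\sigma_j$. Each $\sigma_j$ contains a private variable, that is, one lying in no other $\sigma_k$. If $F$ is $c$-exact, then $\operatorname{ht}I\ge c$.*

*Proof.* The complex minimally resolves a cyclic module with $p$ monomial relations. The Taylor resolution has the same ranks, so it is minimal and isomorphic to $F$. Its minimality in degree $p$ gives the private variables. Finally, $c$-exactness gives $\operatorname{grade}I\ge c$. ∎

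## 3. The gap theorem for complexes

For $m\ge0$, let $\mathcal U_m$ be the set of Laurent polynomials $E$ such that
$$E\ \ge\ (1+t)\sum_{T\subseteq\{1,\dots,m\}}t^{|T|+\varepsilon(T)}$$
for some function $\varepsilon$ with values in $\{0,1\}$. This set is closed upwards and has the following properties.

* **(U1)** If $E,E'\in\mathcal U_{m-1}$, then $E+tE'\in\mathcal U_m$.
* **(U2)** We have $t^i(1+t)^k\in\mathcal U_m$ if $i\le0$ and $i+k\ge m+1$, and also if $i\le1$ and $i+k\ge m+2$.
* **(U3)** If $E\in\mathcal U_m$, then $t^{m+2}E(1/t)\in\mathcal U_m$.
* **(U4)** If $E\in\mathcal U_m$, then $E\ge t(1+t)^m$ and $E(1)\ge2^{m+1}$.

For (U1), separate the sets $T$ according to whether they contain $m$. For (U2), take $\varepsilon$ constant. For (U3), complement $T$ and $\varepsilon$. For (U4), note that $(1+t)t^{|T|+\varepsilon(T)}\ge t^{|T|+1}$.

**Theorem 4.** *Let $F$ be a $c$-exact squarefree complex with $F_p\ne0$, where $p\ge c$ and $m:=2c-p-2\ge0$. Then $E:=P_F-(1+t)^p$ is zero or lies in $\mathcal U_m$.*

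The proof occupies the rest of this section.

### Step 1. The case $m=0$

Here $c\ge2$. Put $r_i=\operatorname{rank}d_i$. Since $F$ is exact over the fraction field,
$$E=(1+t)\sum_i\Big(r_{i+1}-\binom{p-1}{i}\Big)t^i .$$
Every coefficient in the sum is nonnegative by Lemma 2. If $r_1\ge2$ or $r_2\ge p$, then $E\in\mathcal U_0$.

Otherwise $r_1=1$ and $\operatorname{rank}F_1=p$. The module $\ker d_2^*$ is reflexive of rank one, hence free. Since $c\geq 2$, the complex $\cdots\to F_{-1}^*\to F_0^*$ is its minimal resolution. Thus $F_0$ has rank one and $F_i=0$ for $i<0$. So $F$ resolves a cyclic module with $p$ monomial relations. The Taylor resolution gives $P_F\le(1+t)^p$, whence $E=0$.

### Step 2. A minimal counterexample

Suppose the theorem fails, and choose a counterexample $(F,c,p)$ with $|X|$ minimal. Then $m\ge1$, $c\ge3$ and $X\neq\emptyset$. Call $x\in X$ *balanced* if $(A_xF)_{p-1}\ne0$ and $(C_xF)_p\ne0$. We record four facts.

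* **(R0)** $F_{p+1}=0$. Otherwise Lemma 2 gives $E\ge t(1+t)^p\in\mathcal U_m$.
* **(R1)** $\delta_x\ne0$ for every $x$, so both halves are nonzero. Otherwise $L_xF$ is a smaller counterexample.
* **(R2)** If $(L_xF)_p\ne0$, then $L_xF$ is Taylor of length $p$. Otherwise $E\ge P_{L_xF}-(1+t)^p\in\mathcal U_m$.
* **(R3)** If $x$ is balanced, then at least one $x$-half is Taylor of length $p-1$.

To see (R3), lower the degrees of the upper half by one. Both halves then satisfy the hypotheses of the theorem with parameters $c-1$, $p-1$, $m-1$. If neither is Taylor of length $p-1$, then (U1) gives $E\in\mathcal U_m$.

From now on, a *Taylor half* means one of length $p-1$.

### Step 3. The case $p=c$

Fix $x$. It is balanced by (R1) and Lemma 2. By (U3), $F^\dagger$ is also a minimal counterexample, and dualizing exchanges the halves. So we may assume that $A=A_xF$ is Taylor.

Put $B=L_xF$. If $B=0$, then $P_F=(1+t)P_A$ and $E=0$. Hence $B\ne0$, and $B$ is Taylor of length $c$ by Lemma 2 and (R2). Thus $E=(1+t)\kappa_x$.

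By the height bound in Lemma 3, $A$ is a shifted Koszul complex on pairwise coprime monomials $u_1,\dots,u_{c-1}$. Likewise $B$ is one on pairwise coprime monomials $v_1,\dots,v_c$. Let $f_j$ and $g_j$ be their respective Koszul generators.

Consider the chain map $\theta:A\hookrightarrow F|_{x=1}\to B$. The kernel of $\theta\otimes K$ is $\operatorname{im}\delta_x$. As $A$ and $B$ are minimal resolutions, $\theta\otimes K$ depends only on $H_0(\theta)$. If $H_0(\theta)=0$, then $\kappa_x=(1+t)^{c-1}$ and $E\in\mathcal U_{c-2}$.

Otherwise $H_0(\theta)$ is, up to a scalar, multiplication by a monomial $w\notin(v_1,\dots,v_c)$. Choose $\pi(j)$ such that $v_{\pi(j)}$ divides $wu_j$. The map $\pi$ is injective, since a common divisor of $wu_j$ and $wu_k$ divides $w$ when $j\ne k$. The formula
$$f_{j_1}\wedge\dots\wedge f_{j_r}\ \longmapsto\ w\,\frac{u_{j_1}\cdots u_{j_r}}{v_{\pi(j_1)}\cdots v_{\pi(j_r)}}\ g_{\pi(j_1)}\wedge\dots\wedge g_{\pi(j_r)}$$
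defines a chain map lifting $H_0(\theta)$. Its coefficients are monomials because the $v_j$ are pairwise coprime. There are three possibilities.

* Suppose $w\ne1$. A variable dividing $w$ divides at most one $v_{\pi(j)}$. It therefore divides the coefficient of every wedge that omits a certain fixed index. So $\kappa_x\ge(1+t)^{c-2}$.
* Suppose $w=1$ and $u_j\ne v_{\pi(j)}$ for some $j$. Every wedge containing $f_j$ has a nonunit coefficient. So $\kappa_x\ge t(1+t)^{c-2}$.
* In the remaining case $\kappa_x=0$.

In each case $E$ is zero or lies in $\mathcal U_{c-2}$, a contradiction.

Hence $e:=p-c\ge1$. Note that
$$m+2=c-e,\qquad m+1\le p-3.\tag{2}$$

### Step 4. The case where $(L_xF)_p=0$ for every $x$

By (1) and (R0), for every $x$ we have $(A_xF)_p=0$, and $\delta_x$ is injective in degree $p$. So every element of degree $p$ has label $X$. For each $x$ there is then an element $f_x$ of degree $p-1$ with label $X\setminus x$. Every variable is therefore balanced. By (R3) and Lemma 3, $|X|\ge p$.

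**Suppose $|X|=p$.** By Lemma 3, a Taylor half is the Koszul complex on its $p-1$ variables, so its localizations vanish. Fix $x$. For each $y\ne x$, one $y$-half of $L_xF$ is zero by (R3). So all elements of $L_xF$ have the same label, and Lemma 1(b) forces $L_xF=0$. Thus $P_{C_xF}=tP_{A_xF}$. One of these halves is Taylor, so $E=0$, a contradiction.

**Suppose $|X|>p$.** The half $C_xF$ contains the elements $f_y$ for $y\ne x$. There are more than $p-1$ of them, so $C_xF$ is not Taylor. Hence every lower half is Taylor.

Fix $x$, and let $\alpha,\sigma_1,\dots,\sigma_{p-1}$ describe $A_xF$ as in Lemma 3. Their union is $X\setminus x$, because $f_x$ is the top element of $A_xF$.

Assume first that some $y$ lies in $\alpha$ or in two of the $\sigma_j$. Partition the elements of $F$ into the slices
$$F[\emptyset\,|\,y],\qquad F[y\,|\,x],\qquad F[x,y\,|\,\emptyset].$$
The second slice contains all elements of $A_xF$ whose index sets meet a fixed pair of indices. Using Lemma 2 for the third, the three polynomials are at least
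$$(1+t)^{p-1},\qquad(2t+t^2)(1+t)^{p-3},\qquad t^2(1+t)^{p-2}.$$

Otherwise each variable of $X\setminus x$ lies in exactly one $\sigma_j$. Since $|X|-1>p-1$, two variables $y,y'$ lie in the same $\sigma_j$. Use the partition
$$F[\emptyset\,|\,y],\qquad F[y\,|\,y'],\qquad F[y,y'\,|\,x],\qquad F[x,y,y'\,|\,\emptyset].$$
The second slice contains $f_{y'}$. The third consists of the elements of $A_xF$ whose index sets contain $j$. The fourth contains the elements of degree $p$. By Lemmas 1 and 2, the four polynomials are at least
$$(1+t)^{p-1},\qquad t(1+t)^{p-2},\qquad t(1+t)^{p-2},\qquad t^3(1+t)^{p-3}.$$

In both cases the bounds add up to $(1+t)^p+t(1+t)^{p-3}$. So $E\in\mathcal U_m$ by (2) and (U2), a contradiction.

### Step 5. All the excess lies in one fibre

By Step 4 and (R2), some $L_xF$ is Taylor of length $p$. Choose a private variable for each of its $p$ monomials, and let $Y$ be the set of these variables. Put $Q=X\setminus Y$ and $q=|Q|\ge1$.

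For $T\subseteq Y$, define the *fibre* $F(T)=F[T\,|\,Y\setminus T]$. By Lemma 3, $L_xF(T)$ has a single element, of degree $|T|$. The same is true after localizing at all of $Q$, and this can be done in any order. Hence $F(T)$ and $L_zF(T)$ have an element of degree $|T|$ for every $z\in Q$. By (R2):

> For each $z\in Q$, the complex $L_zF$ is Taylor of length $p$. It has exactly one element in each fibre $T$, and this element has degree $|T|$.

It also follows that every $y\in Y$ is balanced.

Since $E\ne0$, some fibre $\Phi=F(\tau)$ has more than one element. There is only one such fibre. Indeed, two would lie in opposite halves for some $y\in Y$. Both halves would then have more than $2^{p-1}$ elements, contradicting (R3). We conclude:

* $E=P_\Phi-t^{|\tau|}$.
* For each $y\in Y$, the $y$-half of $F$ that does not contain $\Phi$ is Taylor.
* For each $z\in Q$, both $z$-halves of $\Phi$ are nonzero. This holds because $\delta_z$ is nonzero and preserves fibres.

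In each of these Taylor complexes, the degrees show that the indexing by fibres agrees with the indexing in Lemma 3. For an upper $y$-half, one deletes $y$ from the name of the fibre.

### Step 6. The case $Q=\{z\}$

Call a set $T\ne\tau$ *marked* if $z$ lies in the label of the unique element of $F(T)$.

We claim that if $T\subseteq T'$ both differ from $\tau$ and $T$ is marked, then $T'$ is marked. If $T\not\subseteq\tau$ or $\tau\not\subseteq T'$, the two fibres lie in a common Taylor half, and Lemma 3 applies. Otherwise $T\subsetneq\tau\subsetneq T'$. Choose $y\in T'\setminus\tau$, and apply the previous cases to $T\subseteq T\cup y$ and $T\cup y\subseteq T'$. This proves the claim.

Suppose some $T\subsetneq\tau$ is marked. Its fibre lies in a Taylor lower half, so there is a marked $T_0\subseteq T$ with $|T_0|\le1$. The slice $F[T_0\,|\,z]$ then consists of the elements of $A_z\Phi$. Lemma 1(b) gives $c\le2$, a contradiction.

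So we may declare $\tau$ unmarked, and the unmarked sets are then closed under taking subsets. Let $G\supseteq\tau$ be a maximal unmarked set. The slice $F[z\,|\,Y\setminus G]$ is nonzero and has only the label $\tau\cup z$. The slice $F[G\,|\,z]$ is nonzero and has only the label $G$. Lemma 1(b) gives
$$c\le 1+p-|G|,\qquad c\le|G|+1 .$$
Hence $2c\le p+2$, contradicting $m\ge1$.

### Step 7. The case $q\ge2$

For $T\subseteq Y$ and $z\in Q$, the localization of $F(T)$ at all of $Q\setminus z$ has one element. Let $\psi(T)$ be the set of those $z$ that occur in the label of the corresponding element.

The element of $L_zF$ in fibre $T$ then has label $T\cup(\psi(T)\setminus z)$. For $T\ne\tau$, the element of $F$ in fibre $T$ has label $T\cup\psi(T)$. Applying Lemma 3 to $L_zF$ for two different $z$ gives
$$\psi(T)=\psi(\emptyset)\cup\bigcup_{y\in T}\psi(\{y\}).\tag{3}$$

Let $z\in Q$ be a variable to be chosen below. Put $\Psi=A_z\Phi$ if $z\in\psi(\tau)$, and $\Psi=C_z\Phi$ otherwise. Then $\Psi\ne0$, while $L_{z'}\Psi=0$ for every $z'\in Q\setminus z$. So each such $\delta_{z'}$ is bijective on $\Psi$. Consequently
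$$P_\Psi=(1+t)^{q-1}P_{\Psi_0},\qquad\text{where }\Psi_0=\Psi[\emptyset\,|\,Q\setminus z]\neq0 .$$
All elements of $\Psi_0$ have the same label. Let $i$ be the degree of one of them. Applying (1) to each $z$-half of $\Phi$ gives
$$E=P_\Phi-P_{L_{z'}\Phi}\ \ge\ P_\Psi\ \ge\ t^i(1+t)^{q-1}.\tag{4}$$

**Suppose $\psi(\tau)\ne\emptyset$.** Choose $z\in\psi(\tau)$. By (3), $z\in\psi(T_0)$ for some $T_0\subseteq\tau$ with $|T_0|\le1$. The slice $F[T_0\,|\,Q]$ consists of the elements of $\Psi_0$. Lemma 1(b) gives $c-q\le i\le1$, so
$$i+q-1\ge c-1\ge m+2.$$
By (4) and (U2), $E\in\mathcal U_m$, a contradiction.

**Suppose $\psi(\tau)=\emptyset$.** Then $\psi(\emptyset)=\emptyset$. The sets
$$Y_z=\{y\in Y:\psi(\{y\})=\{z\}\}\qquad(z\in Q)$$
are pairwise disjoint and disjoint from $\tau$. Choose $z$ so that $k=|Y_z|$ is minimal.

By (3), any $T$ with $\psi(T)=\{z\}$ meets $Y_z$. So the slice $F[z\,|\,(Q\setminus z)\cup Y_z]$ consists of the elements of $\Psi_0$. Lemma 1(b) gives
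$$i\le1,\qquad i+q-1\ge c-k.\tag{5}$$
If $k\le e$, then (2), (4) and (U2) give $E\in\mathcal U_m$. Hence $k\ge e+1$. Fix $z'\in Q\setminus z$, and note that $|Y_{z'}|\ge k$.

We claim that $\tau=\emptyset$. If $y\in\tau$, then $A_yF$ is Taylor on the monomials $y'\mathbf x^{\psi(\{y'\})}$ for $y'\in Y\setminus y$. Their ideal has height at least $c-1$ by Lemma 3. But it lies in the prime generated by $z$, $z'$ and $Y\setminus(Y_z\cup Y_{z'}\cup y)$. This prime has height at most
$$p+1-2k\le c-1-e<c-1.$$
This proves the claim.

Now take $y\in Y_{z'}$. The half $C_yF$ is Taylor on the monomials $y'\mathbf x^{\psi(\{y'\})\setminus z'}$ for $y'\in Y\setminus y$. They lie in the prime generated by $z$ and $Y\setminus(Y_z\cup y)$. Hence $c-1\le p-k$, that is, $k\le e+1$. Now (5) gives
$$i+q-1\ge m+1 .$$
If $i\le0$, then $E\in\mathcal U_m$ by (4) and (U2).

There remains the case $i=1$, where $q\ge m+1$. The only element of $L_z\Phi$ has degree $|\tau|=0$. By (1), $\delta_z$ is therefore injective on $\Psi=C_z\Phi$ in positive degrees. Since $P_\Psi\ge t(1+t)^{q-1}$, we get $\kappa_z\ge(1+t)^{q-1}$. Hence
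$$E=(1+t)\kappa_z\ge(1+t)^q\in\mathcal U_m .$$
This last contradiction proves Theorem 4. ∎

## 4. Proof of Theorem A

### Reduction to one module

Let $D=M\otimes_KN$ with the total multigrading, and let $x_j$ act on it as $x_j\otimes1-1\otimes x_j$. Then $D$ is a bounded below multigraded $S$-module. The Koszul complex on these differences resolves $S$ over $S\otimes_KS$. So Serre's reduction to the diagonal gives a multigraded isomorphism of vector spaces
$$\operatorname{Tor}^S_i(M,N)\cong\operatorname{Tor}^S_i(D,K).$$
By graded Nakayama, $D$ has a minimal multigraded free resolution $F$, and $\operatorname{rank}F_i=b_i$.

The action of $S$ on $D$ factors through a graded subalgebra of $(S/\operatorname{Ann}M)\otimes_K(S/\operatorname{Ann}N)$. Comparing Hilbert functions gives $\dim D\le\dim M+\dim N$. Thus $\operatorname{Ann}D$ has grade at least $c$, and
$$\operatorname{Ext}^i_S(D,S)=0\qquad(i<c).\tag{6}$$

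Put $m=2c-p-2$. If $m<0$, the inequalities of Theorem A follow from the Brun–Römer theorem. So assume $m\ge0$.

### The case $b_0=\infty$

We claim that $b_i=\infty$ for all $0\le i\le c$. Otherwise take the least $i$ with $b_i<\infty$, so that $1\le i\le c$. Then $d(F_i)$ involves only finitely many basis elements of $F_{i-1}$. Hence some coordinate projection $\lambda:F_{i-1}\to S$ vanishes on it.

By (6), $\lambda$ factors through $d_{i-1}$, or is zero if $i=1$. By minimality it takes values in $(x_1,\dots,x_n)$, which is absurd. This proves the claim. For $i>c$ we have $\binom m{i-1}=0$, and the Brun–Römer bound suffices.

### The case $b_0<\infty$

Now $F$ is a finite complex, and we polarize it (compare [BH]). Shift the grading so that all basis multidegrees lie in $\mathbb N^n$. Introduce variables $x_{jk}$ for $1\le j\le n$ and $1\le k\le k_0$, with $k_0$ large. Replace a multidegree $a$ by the label $\{x_{jk}:k\le a_j\}$. Replace a matrix entry $\gamma x^{a-a'}$, with $\gamma\in K$, by
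$$\gamma\prod_j\ \prod_{a'_j<k\le a_j}x_{jk}.$$
The underlying scalar matrices compose to zero, so this defines a squarefree complex $\widetilde F$. It reduces to $F$ modulo the regular sequence of linear forms $x_{jk}-x_{j1}$, $k\ge2$.

For a free complex $G$ and a nonzerodivisor $\ell$, the module $H_i(G)/\ell H_i(G)$ embeds in $H_i(G/\ell G)$. By graded Nakayama, vanishing of homology therefore lifts from $F$ and $F^*$ to $\widetilde F$ and $\widetilde F^*$. So $\widetilde F$ is $c$-exact by (6). Theorem 4 and (U4) now give both inequalities.

### Sharpness

For $0\le a\le b$ with $b\ge1$, take independent variables and put
$$J=(zy_1,\dots,zy_a,\ wy'_1,\dots,wy'_b),\qquad M_{a,b}=(z,w)/J .$$
The Taylor resolution of the ideal $J$ is minimal. Each of its labels contains a $y$- or $y'$-variable. No label in the Koszul resolution of the ideal $(z,w)$ does. So the mapping cone of $J\hookrightarrow(z,w)$ is minimal, and
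$$\sum_i\beta_i(M_{a,b})t^i=(2+t)+\big((1+t)^{a+b}-1\big)=(1+t)^{a+b}+(1+t).$$
The annihilator of $M_{a,b}$ is $(J:z)\cap(J:w)$. The first ideal has height $a+1$ and the second has height at least $a+1$. So $M_{a,b}$ has codimension $a+1$.

Let $1\le c\le p$. If $m<0$, then $M_{c-1,\,p-c+1}$ has codimension $c$, projective dimension $p$ and total Betti number $2^p+2$. The value $2^p+1$ cannot occur, because a torsion module has even total Betti number.

If $m\ge0$, take $a=b=p-c+1$, and adjoin $m$ new variables acting as zero. The resulting module has codimension $c$, projective dimension $p$ and Betti polynomial
$$(1+t)^p+(1+t)^{m+1}.$$
Its total Betti number is $2^p+2^{2c-p-1}$. It also attains the individual bounds for all $i\ge m+1$. ∎

## 5. Proof of Theorem C

By polarization, it suffices to treat a $c$-exact squarefree complex $F$ with $3\cdot2^{c-1}$ elements. This number is an integer, so $c\ge1$. It is then even, so $c\ge2$. Lemma 2, applied to $F$ and $F^\dagger$, shows that $F$ lies in degrees $0,\dots,c$. Thus both complexes resolve Cohen–Macaulay modules of codimension $c$.

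If $F_0$ or $F_c$ has rank one, apply the Boocher–Seiner theorem quoted in Section 1 to $F$ or $F^\dagger$. It gives $P_F\in\{\Pi_1(c),\Pi_2(c),\Pi_3(c)\}$.

So assume that both ranks are at least two. Then $c\ge3$, since $c=2$ would give at least eight elements. We induct on $|X|$, and by (1) we may assume that $\delta_x\ne0$ for all $x$.

If $(A_xF)_c\ne0$, Lemma 2 gives $P_F\ge(1+t)^c+t(1+t)^{c-1}$. Counting elements forces equality, which contradicts $\operatorname{rank}F_0\ge2$. Thus $(A_xF)_c=0$, and dually $(C_xF)_0=0$, for every $x$.

It follows that $A_xF$ has at least two elements in degree $0$, and $C_xF$ has at least two in degree $c$. By Theorem 4, each half has at least $3\cdot2^{c-2}$ elements, hence exactly that many. By induction,
$$P_{A_xF}\in\{\Pi_2(c-1),\Pi_4(c-1)\},\qquad t^{-1}P_{C_xF}\in\{\Pi_1(c-1),\Pi_4(c-1)\}.$$

The pairs $(\Pi_2,\Pi_1)$ and $(\Pi_4,\Pi_4)$ both give $P_F=\Pi_4(c)$, with $\operatorname{rank}F_1=2c-2$. The other two pairs require $c\ge4$ and are dual to each other. They give $\operatorname{rank}F_1=2c-3$ and $2c-1$. So it remains to exclude the case where the pair is $(\Pi_4,\Pi_1)$ for every $x$. In that case
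$$P_F=(2+5t+8t^2+7t^3+2t^4)(1+t)^{c-4}.\tag{7}$$

Both elements of $F_0$ have empty label, and each $x$ lies in the label of exactly one element of $F_1$. Since $P_{C_xF}\ne tP_{A_xF}$, the complex $L_xF$ is nonzero. It has fewer elements than $F$, so it is Taylor of length $c$ by Theorem 4. Hence $\delta_x$ is nonzero in degree one, and the element of $F_1$ involving $x$ has label $\{x\}$. No element of $F_1$ has empty label, since it would be a cycle but not a boundary. Therefore $|X|=2c-3$ and
$$H_0(F)=K[X]^2/(x\ell_x:x\in X)\qquad\text{for some nonzero vectors }\ell_x\in K^2 .$$

Setting $x=1$ gives the quotient of $K[X\setminus x]$ by the variables $y$ with $\ell_y\notin K\ell_x$. There are exactly $c$ such variables, because $L_xF$ is Taylor of length $c$. So every proportionality class of the vectors $\ell_x$ has $c-3$ members. Thus $c-3$ divides $2c-3$, and $c\in\{4,6\}$.

Let $Z$ consist of three variables from distinct classes. The resolution $F[\emptyset\,|\,X\setminus Z]$ has two generators and three relations, any two of which are independent. So it has an element of degree $2$ with label $Z$. This gives $\operatorname{rank}F_2\ge10$ for $c=4$, and $\operatorname{rank}F_2\ge27$ for $c=6$. But (7) gives $8$ and $20$, a contradiction.

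Finally, the following modules realize the four families, after adjoining variables that act as zero:

1. $S/(xy,xz,yz)$;
2. the canonical module of that ring;
3. the quotient by the edge ideal of a $5$-cycle;
4. the cokernel of the $2\times4$ matrix with columns $x_j\ell_j$, where $\ell_1,\dots,\ell_4\in K^2$ are pairwise independent.

The vectors in the last example exist when $|K|>2$. The ideal of maximal minors is $(x_jx_k:j<k)$, of height $3$. So the Buchsbaum–Rim complex is the minimal resolution, and its ranks are $2,4,4,2$. ∎

## 6. Proof of Proposition D

As in Section 4, it suffices to treat a minimal resolution $F$ of a bounded below multigraded module. We induct on $s$. The cases $s=1$ and $p=0$ follow from the Brun–Römer theorem.

Otherwise choose a variable $x$ and an integer $r$ such that exactly $s'$ of the $s$ multidegrees have $x$-degree less than $r$, where $0<s'<s$. Let $F'\subseteq F$ be the subcomplex generated by the basis elements of $x$-degree less than $r$. It agrees with $F$ in $x$-degrees below $r$. Each of its higher strands is isomorphic to the strand of $x$-degree $r-1$. So $F'$ has no homology in positive degrees, and $F/F'$ has none above degree $1$.

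Apply induction to the minimal resolutions $F'$ and $(F/F')_{\ge1}$, the latter shifted down by one. This gives
$$b_i\ \ge\ \sum_{j=0}^{s'-1}\binom{p-j}{i-j}+\sum_{j=1}^{s-s'}\binom{p-j}{i-j}\ \ge\ \sum_{j=0}^{s-1}\binom{p-j}{i-j},$$
because the summands do not increase with $j$.

For $s=1$ the Koszul complex gives equality. For $2\le s\le p$, take
$$K[x_1,\dots,x_p]/(x_1^2,\dots,x_p^2,\ x_1\cdots x_s).$$
Its socle lies in $s$ distinct multidegrees. In the Taylor complex of $(x_1^2,\dots,x_s^2,x_1\cdots x_s)$ exactly one pair of basis elements has equal multidegrees, and this pair cancels. So the Betti polynomial is
$$\big((1+t)^{s+1}-t^s-t^{s+1}\big)(1+t)^{p-s}=\sum_{j=0}^{s-1}t^j(1+t)^{p-j}.\qquad∎$$

For $s\le p$, the numbers in Proposition D are the Kruskal–Katona bounds for the shadows of $s$ sets of size $p$. They also occur in [CE] for monomial ideals of finite colength, and in Xue's work on polytopes [X], which suggested the statement.
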